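\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title{Multiexponential maps in Carnot groups:\\ short proofs of the cone property and of differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Montanari and Morbidelli proved that, if a multiexponential map of a Carnot group is open along a horizontal direction, then horizontally convex sets have inner cones in that direction. We give a short proof which uses only dilations and the continuity of the group operations, with no compactness argument. We also give short proofs of their theorems on filiform groups and on the Pansu differentiability of the distance.
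\end{abstract}

\section{Introduction}

This note contains simpler proofs of the theorems of Montanari and Morbidelli~\cite{MM} on multiexponential maps. The main one is the cone property for horizontally convex sets.

Let $\G$ be a Carnot group with Lie algebra $\g=V_1\oplus\dots\oplus V_\kappa$, subRiemannian distance $d$ and open balls $B(x,r)$. The notation is recalled in Section~\ref{prel}. For $p\in\N$, the $p$-th multiexponential map is
\[
 \Gamma^{(p)}:(V_1)^p\to\G,\qquad \Gamma^{(p)}(W_1,\dots,W_p)=\exp(W_1)\cdots\exp(W_p).
\]
Two conditions on a vector $V\in V_1$ are studied in~\cite{MM}. The stronger one is that, for some~$p$,
\begin{equation}\label{sub}
 \text{$\Gamma^{(p)}$ is a submersion at $(V,\dots,V)$.}
\end{equation}
The weaker one is that, for some $p$,
\begin{equation}\label{open}
 \text{$\Gamma^{(p)}$ maps every neighborhood of $(V,\dots,V)$ onto a neighborhood of $\exp(pV)$.}
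\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{MM}}]\label{cone}
Let $V\in V_1$ satisfy~\eqref{open} for some $p$. Let $A\subset\G$ be horizontally convex and let $\ol x\in\ol A$ be such that $\ol x\exp(V)\in\Int A$. Then there is $\e>0$ such that
\begin{equation}\label{incl}
 \bigcup_{0<s\le1}B\big(x\exp(sV),\e s\big)\subset\Int A
 \qquad\text{for all $x\in\ol A$ with $d(x,\ol x)<\e$.}
\end{equation}
\end{theorem}

A qualitative form of this statement in the Heisenberg group is due to Cheeger and Kleiner~\cite{CK}. Cones were then obtained by Arena, Caruso and Monti~\cite{ACM} in M\'etivier groups, and by Morbidelli~\cite{M} in all groups of step two. Condition~\eqref{open} was later used by Rigot~\cite{R} in the study of monotone sets. Jean, Sigalotti and Socionovo~\cite{JSS} compared it with the pliability of Juillet and Sigalotti~\cite{JS}.

The proofs in \cite{M,MM} join the vertex to a point of the cone by a broken horizontal line, and prolong each edge until it reaches $\Int A$. We keep this idea, which goes back to~\cite{CK}. What has to be shown is that the prolonged edges do reach $\Int A$, \emph{uniformly in the scale}~$s$. For this purpose the edge lengths are allowed to range over a simplex, and a uniform estimate is proved on it, by computation in~\cite{M} and by compactness in~\cite{MM}.

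Our proof removes that step. We describe each edge by its direction and by the point where its line was \emph{at time zero}. A change of scale leaves the direction unchanged and moves this point closer to the vertex. Therefore a condition imposed at $s=1$ holds automatically at all smaller scales. No coordinates and no comparison between Euclidean and subRiemannian balls are needed. The proof is in Section~\ref{proofcone}, and depends on nothing beyond Section~\ref{prel}. In Section~\ref{pliable} we observe that it applies to every pliable direction.

The second result of~\cite{MM} identifies the directions satisfying~\eqref{sub} in the filiform group generated in $\R^{n+2}$ by
\begin{equation}\label{fili}
 X=\partial_x,\qquad Y=\partial_y+\sum_{k=1}^n\frac{x^k}{k!}\,\partial_{t_k}.
\end{equation}

\begin{theorem}\label{crit}
In any Carnot group, $V\in V_1$ satisfies~\eqref{sub} for some $p$ if and only if $[V,\g]=[\g,\g]$, and then one can take $p=\kappa$. In particular, for the vector fields~\eqref{fili} with $n\ge2$, the vector $uX+vY$ satisfies~\eqref{sub} for some $p$ if and only if $u\ne0$.
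\end{theorem}

The last assertion is \cite[Theorem~1.2]{MM}, where it is proved by computing $\Gamma^{(p)}$ in coordinates and reducing a Jacobian minor to a Vandermonde determinant. We use only the nilpotency of $\ad V$. The argument is a discrete version of the description of the differential of the end-point map through the adjoint representation in~\cite{LMOPV}. The general criterion could also be deduced from that description and~\cite{JSS}; the point here is the direct proof.

Finally we consider the distance $d(g):=d(e,g)$ from the identity $e$. We write $\pi:\G\to V_1$ for the horizontal projection.

\begin{theorem}[{\cite[Theorems~1.4 and~1.6]{MM}}]\label{diff}
Let $V\in V_1\setminus\{0\}$. Assume either that $V$ satisfies~\eqref{sub} for some $p$, or that $\G$ has step two. Then the distance from $e$ is Pansu differentiable at $\exp(V)$. More precisely,
\begin{equation}\label{expan}
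 d(\exp(V)g)=|V|+\Big\langle\frac V{|V|},\pi(g)\Big\rangle+O(d(g)^2)\qquad\text{as $g\to e$.}
\end{equation}
\end{theorem}

Differentiability was first proved by Le Donne, Pinamonti and Speight~\cite{LPS} in step two, and by Pinamonti and Speight~\cite{PS} in filiform groups for $u\ne0$. Under~\eqref{sub}, our proof is that of~\cite{MM} in condensed form. The simplification concerns step two, where \cite{M} and~\cite{MM} solve a quadratic system by changes of variables. We instead add to a broken line one segment traveled back and forth, and solve a single linear equation.

\section{Preliminaries}\label{prel}

The following facts are standard; see for instance~\cite{BLU}.

\paragraph*{Carnot groups and their distance.}
The group $\G$ is connected and simply connected, with $[V_1,V_j]=V_{j+1}$ for $j<\kappa$ and $[V_1,V_\kappa]=0$. Thus $[\g,\g]=V_2\oplus\dots\oplus V_\kappa$. The dilations $\delta_s$, $s>0$, are automorphisms of $\G$, and $\delta_s(\exp W)=\exp(sW)$ for $W\in V_1$. We fix a scalar product on $V_1$. The distance $d(x,y)$ is the infimum of the lengths of the horizontal curves from $x$ to $y$. It is left invariant, it satisfies $d(\delta_sx,\delta_sy)=s\,d(x,y)$, and it induces the manifold topology. In particular,
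\begin{equation}\label{ball}
 B\big(x\exp(sV),\e s\big)=x\,\delta_s\big(B(\exp V,\e)\big).
\end{equation}

\paragraph*{Horizontally convex sets.}
A set $A\subset\G$ is horizontally convex if $\{t\in\R:y\exp(tW)\in A\}$ is an interval, possibly empty, for all $y\in\G$ and $W\in V_1$.

\paragraph*{Multiexponentials.}
We have $\delta_s\Gamma^{(p)}(W_1,\dots,W_p)=\Gamma^{(p)}(sW_1,\dots,sW_p)$. Hence \eqref{sub} and~\eqref{open} are unaffected when $V$ is multiplied by a positive number.

\paragraph*{Pansu differentiability.}
The map $\pi:\G\to V_1$ sends $\exp Z$ to the $V_1$-component of $Z\in\g$. It is a homomorphism and it preserves the length of horizontal curves. Consequently
\begin{equation}\label{bounds}
 |\pi(g)|\le d(g)\qquad\text{and}\qquad d\big(\Gamma^{(p)}(W_1,\dots,W_p)\big)\le|W_1|+\dots+|W_p|,
\end{equation}
so that $d(\exp V)=|V|$. A function $f:\G\to\R$ is Pansu differentiable at $x$ if $f(xg)=f(x)+L(g)+o(d(g))$ as $g\to e$, for a homomorphism $L:\G\to\R$ with $L\circ\delta_s=sL$. The maps $L(g)=\langle W,\pi(g)\rangle$, $W\in V_1$, are of this kind.

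\paragraph*{Groups of step two.}
In exponential coordinates, $\G=V_1\times V_2$ with the law
\begin{equation}\label{law}
 (z,t)(\zeta,\tau)=\big(z+\zeta,\;t+\tau+Q(z,\zeta)\big),\qquad Q(z,\zeta)=\tfrac12[z,\zeta].
\end{equation}
Here $\exp W=(W,0)$ for $W\in V_1$. For any fixed norm on $V_2$, the quantity $|z|+|t|^{1/2}$ is comparable with $d(g)$, where $g=(z,t)$.

\section{Submersive multiexponentials and filiform groups}

\begin{proof}[Proof of Theorem~\ref{crit}]
Put $a=\exp V$ and $\varphi(W)=\exp(W)a^{-1}$ for $W\in V_1$. Let $T\subset\g$ be the image of the differential of $\varphi$ at $V$. Since $\pi(\varphi(W))=W-V$ and the kernel of $d\pi$ at $e$ is $[\g,\g]$, we have
\begin{equation}\label{split}
 \g=T\oplus[\g,\g].
\end{equation}
If the $j$-th argument of $\Gamma^{(p)}$ is $W$ and the others are $V$, then $\Gamma^{(p)}a^{-p}=a^{j-1}\varphi(W)a^{1-j}$. So, up to a right translation, the image of $d\Gamma^{(p)}(V,\dots,V)$ is
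\begin{equation}\label{image}
 \sum_{j=0}^{p-1}(\Ad_a)^jT=\sum_{j=0}^{p-1}N^jT,\qquad\text{where }N=\Ad_a-I=e^{\ad V}-I.
\end{equation}
The operator $N$ is the product of $\ad V$ and of the invertible operator $\sum_{k\ge0}(\ad V)^k/(k+1)!$, which commutes with it. Hence $N^\kappa=0$ and $N\g=[V,\g]\subset[\g,\g]$.

If the space~\eqref{image} equals $\g$, then $\g=T+[V,\g]$, and \eqref{split} forces $[V,\g]=[\g,\g]$. Conversely, if $[V,\g]=[\g,\g]$, then
\[
 \g=T+N\g=T+NT+N^2\g=\dots=T+NT+\dots+N^{\kappa-1}T,
\]
which is~\eqref{sub} with $p=\kappa$.

The Lie algebra generated by~\eqref{fili} has the basis $X,Y_0,\dots,Y_n$, where $Y_k=(\ad X)^kY$. The $Y_k$ commute and $Y_{n+1}=0$, so $[\g,\g]$ is spanned by $Y_1,\dots,Y_n$. For $V=uX+vY$ we have $[V,Y_k]=uY_{k+1}$ and $[V,X]=-vY_1$. If $u\ne0$, then $[V,\g]=[\g,\g]$. If $u=0$, then $[V,\g]\subset\R Y_1$, which is smaller than $[\g,\g]$ because $n\ge2$.
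\end{proof}

\section{Inner cones for horizontally convex sets}

\subsection{Proof of the cone property}\label{proofcone}

\begin{proof}[Proof of Theorem~\ref{cone}]
Since $\ol x\exp V\in\Int A$, by continuity there is $r>0$ such that
\begin{equation}\label{target}
 y\exp W\in A\qquad\text{whenever $d(y,\ol x)<2r$, $W\in V_1$ and $|W-V|<r$.}
\end{equation}
With $(W_1,\dots,W_p)\in(V_1)^p$ we associate the points $g_0=e$ and
\[
 g_k=g_{k-1}\exp\big(\tfrac1pW_k\big),\qquad h_k=g_k\exp\big(-\tfrac kpW_k\big),\qquad k=1,\dots,p.
\]
At $(V,\dots,V)$ every $h_k$ equals $e$. Hence the inequalities $|W_k-V|<r$ and $d(h_k)<r$, for $k=1,\dots,p$, define a neighborhood $\mathcal O$ of $(V,\dots,V)$. As $g_p=\delta_{1/p}\Gamma^{(p)}(W_1,\dots,W_p)$, condition~\eqref{open} gives $\e\in(0,r]$ such that every point of $B(\exp V,\e)$ is the point $g_p$ of some element of~$\mathcal O$.

Fix an element of $\mathcal O$, a number $s\in(0,1]$ and a point $x\in A$ with $d(x,\ol x)<\e$. The horizontal line $\ell_k(t)=x\,\delta_s(h_k)\exp(tW_k)$ satisfies
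\[
 \ell_k\big(\tfrac{k-1}p\,s\big)=x\,\delta_s(g_{k-1}),\qquad
 \ell_k\big(\tfrac kp\,s\big)=x\,\delta_s(g_k),\qquad
 \ell_k(1)\in A.
\]
The last relation follows from~\eqref{target}, because $d(x\,\delta_s(h_k),\ol x)<s\,d(h_k)+\e<2r$. By convexity, $x\,\delta_s(g_{k-1})\in A$ implies $x\,\delta_s(g_k)\in A$. Starting from $x\in A$, we reach $x\,\delta_s(g_p)\in A$. By~\eqref{ball}, the open ball $B(x\exp(sV),\e s)$ lies in $A$, and hence in $\Int A$.

Finally, let $x\in\ol A$ with $d(x,\ol x)<\e$, and let $d(y,x\exp(sV))<\e s$. Both strict inequalities persist when $x$ is replaced by a sufficiently close point of $A$. Therefore $y\in\Int A$.
\end{proof}

\subsection{Pliable directions}\label{pliable}

The number $r$ above does not depend on $p$, and this allows us to choose $p$ after $r$. A vector $V\in V_1$ is called \emph{pliable} if the end-point map $L^\infty([0,1],V_1)\to\G$ is open at the constant control~$V$. By \cite[Theorem~1.1]{JSS}, condition~\eqref{open} implies pliability, and pliability is equivalent to the following property. For every $\eta>0$ there are $p\ge2$ and $W_1,\dots,W_p\in V_1$, with $|W_k-V|<\eta$, such that $\Gamma^{(p)}$ is a submersion at $(W_1,\dots,W_p)$ and takes there the value $\exp(pV)$. This result is used only in the next corollary.

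\begin{corollary}
Theorem~\ref{cone} remains true if \eqref{open} is replaced by the pliability of $V$.
\end{corollary}

\begin{proof}
Take $r$ as in~\eqref{target}. For any $p$ we have $g_k=\gamma(k/p)$, where $\gamma$ is the horizontal curve from $e$ whose control is $W_k$ on $(\frac{k-1}p,\frac kp)$. By continuous dependence for ordinary differential equations, $\gamma(t)$ is uniformly close to $\exp(tV)$ on $[0,1]$ when the control is uniformly close to~$V$. So there is $\eta\in(0,r]$, independent of $p$, such that $\max_k|W_k-V|<\eta$ implies $\max_kd(h_k)<r$.

Choose the $p$ given by pliability for this $\eta$. Then $\mathcal O$ is open and contains a point where the map $(W_1,\dots,W_p)\mapsto g_p$ is a submersion with value $\exp V$. Thus the image of $\mathcal O$ contains a ball around $\exp V$, and this was the only use of~\eqref{open}.
\end{proof}

\section{Differentiability of the distance}

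\subsection{The submersive case}

Both cases of Theorem~\ref{diff} are reduced to the following lemma. Its lower bound is \cite[Lemma~3.2]{LPS} and its upper bound follows~\cite[Section~5]{MM}; we prove both.

\begin{lemma}\label{squeeze}
Let $V\in V_1\setminus\{0\}$. Assume that there are $p\in\N$ and $C>0$ such that, for every $g$ near $e$, one can find $w_1,\dots,w_p\in V_1$ with
\begin{equation}\label{lift}
 \exp(V)g=\Gamma^{(p)}\big(\tfrac1pV+w_1,\dots,\tfrac1pV+w_p\big)
 \qquad\text{and}\qquad\sum_k|w_k|\le C\,d(g).
\end{equation}
Then \eqref{expan} holds.
\end{lemma}

\begin{proof}
Put $U=V/p$ and $\nu=V/|V|$. Applying $\pi$ to~\eqref{lift} gives $\sum_kw_k=\pi(g)$. The inequality $2|U|\,|U+w|\le|U|^2+|U+w|^2$ can be written as $|U+w|\le|U|+\langle\nu,w\rangle+|w|^2/(2|U|)$. Hence, by~\eqref{bounds},
\[
\begin{aligned}
 |V|+\langle\nu,\pi(g)\rangle\le|V+\pi(g)|&\le d(\exp(V)g)\\
 &\le\sum_k|U+w_k|\le|V|+\langle\nu,\pi(g)\rangle+\frac{C^2}{2|U|}\,d(g)^2.\qedhere
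\end{aligned}
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diff} under~\eqref{sub}]
The map $\Gamma^{(p)}$ is a submersion at $(V/p,\dots,V/p)$, so it has a smooth local right inverse sending $\exp V$ to that point. This gives smooth functions $w_k(g)$ which vanish at $e$ and solve the equation in~\eqref{lift}. They are locally Lipschitz for a left-invariant Riemannian metric extending the scalar product of $V_1$. The distance of that metric is at most~$d$, so $|w_k(g)|=O(d(g))$ and Lemma~\ref{squeeze} applies.
\end{proof}

\subsection{The step-two case}

\begin{proof}[Proof of Theorem~\ref{diff} in step two]
We verify~\eqref{lift} for all $g=(z,t)\in\G$. First we recall the usual factorization
\begin{equation}\label{factor}
 g=\exp(a_1)\cdots\exp(a_q),\qquad a_j\in V_1,\qquad\sum_j|a_j|\le C_0\,d(g),
\end{equation}
where $q=1+4\dim V_2$ and $C_0$ depends only on $\G$. To obtain it, fix a basis of $V_2$ made of brackets $[E_i,F_i]$ with $E_i,F_i\in V_1$, and write $t=\sum_it_i[E_i,F_i]$. Then multiply $\exp z$ by the commutators $\exp(a)\exp(b)\exp(-a)\exp(-b)=(0,[a,b])$ with $a=|t_i|^{1/2}E_i$ and $b=\sgn(t_i)|t_i|^{1/2}F_i$.

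Let $p=q+2$ and $U=V/p$. For arbitrary $w_1,\dots,w_p\in V_1$, the law~\eqref{law} gives
\[
\begin{aligned}
 \Gamma^{(p)}(U+w_1,\dots,U+w_p)
 &=\Big(V+\sum_kw_k,\ \sum_{j<k}Q(w_j,w_k)+\sum_k(2k-p-1)\,Q(U,w_k)\Big),\\
 \exp(V)\,\Gamma^{(p)}(w_1,\dots,w_p)
 &=\Big(V+\sum_kw_k,\ \sum_{j<k}Q(w_j,w_k)+\sum_kp\,Q(U,w_k)\Big).
\end{aligned}
\]
As in~\cite{MM}, these two points coincide if $\sum_kc_kw_k=0$, where $c_k=2k-2p-1$. Now take
\[
 (w_1,\dots,w_p)=(h,-h,a_1,\dots,a_q).
\]
For every $h\in V_1$ we have $\Gamma^{(p)}(w_1,\dots,w_p)=g$, while $\sum_kc_kw_k=-2h+\sum_jc_{j+2}a_j$. So we choose $h=\frac12\sum_jc_{j+2}a_j$. The equation in~\eqref{lift} then holds, and the estimate follows from~\eqref{factor}. Lemma~\ref{squeeze} concludes the proof.
\end{proof}

The verification of~\eqref{lift} in step two did not use $V\neq0$, and \eqref{lift} implies~\eqref{open}. We have therefore also reproved the openness theorem \cite[Theorem~2.1]{M}. Together with Theorem~\ref{cone}, it gives the cone property in every horizontal direction of every group of step two. In the same way, Theorems~\ref{cone}, \ref{crit} and~\ref{diff} give the cone property and differentiability in the filiform directions $uX+vY$ with $u\ne0$, which are \cite[Corollaries~1.3 and~1.5]{MM}.

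\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{LMOPV16}
\footnotesize
\setlength{\itemsep}{0pt}

\bibitem[ACM12]{ACM} G.~Arena, A.~O.~Caruso and R.~Monti, \emph{Regularity properties of $H$-convex sets}, J. Geom. Anal. \textbf{22} (2012), 583--602.

\bibitem[BLU07]{BLU} A.~Bonfiglioli, E.~Lanconelli and F.~Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, Berlin, 2007.

\bibitem[CK10]{CK} J.~Cheeger and B.~Kleiner, \emph{Metric differentiation, monotonicity and maps to $L^1$}, Invent. Math. \textbf{182} (2010), 335--370.

\bibitem[JSS26]{JSS} F.~Jean, M.~Sigalotti and A.~Socionovo, \emph{A note on pliability and the openness of the multiexponential map in Carnot groups}, SIGMA \textbf{22} (2026), 078, 8 pages.

\bibitem[JS17]{JS} N.~Juillet and M.~Sigalotti, \emph{Pliability, or the Whitney extension theorem for curves in Carnot groups}, Anal. PDE \textbf{10} (2017), 1637--1661.

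\bibitem[LMOPV16]{LMOPV} E.~Le~Donne, R.~Montgomery, A.~Ottazzi, P.~Pansu and D.~Vittone, \emph{Sard property for the endpoint map on some Carnot groups}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1639--1666.

\bibitem[LPS19]{LPS} E.~Le~Donne, A.~Pinamonti and G.~Speight, \emph{Universal differentiability sets and maximal directional derivatives in Carnot groups}, J. Math. Pures Appl. \textbf{121} (2019), 83--112; arXiv:1705.05871.

\bibitem[MM21]{MM} A.~Montanari and D.~Morbidelli, \emph{Multiexponential maps in Carnot groups with applications to convexity and differentiability}, Ann. Mat. Pura Appl. \textbf{200} (2021), 253--272; arXiv:1908.01124.

\bibitem[Mor20]{M} D.~Morbidelli, \emph{On the inner cone property for convex sets in two-step Carnot groups, with applications to monotone sets}, Publ. Mat. \textbf{64} (2020), 391--421.

\bibitem[PS20]{PS} A.~Pinamonti and G.~Speight, \emph{Universal differentiability sets in Carnot groups of arbitrarily high step}, Israel J. Math. \textbf{240} (2020), 445--502.

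\bibitem[Rig22]{R} S.~Rigot, \emph{Monotone sets and local minimizers for the perimeter in Carnot groups}, arXiv:2206.03094.

\end{thebibliography}

\end{document}
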